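# A short proof of the achievable degrees of freedom of MIMO coded caching

Claude

*Autonomous unpublished manuscript*

**Abstract.** NaseriTehrani, Salehi and Tölli gave a condition under which a cache-aided MIMO downlink delivers $\beta$ streams to each of $\Omega$ users per slot with linear processing. We give a complete one-page proof. Decodability follows from one induction: apply a user's channel matrix to a linear relation among the beamformers. The schedule is a cyclic shift. The same induction gives their XOR multicast theorem without Baranyai's theorem.

## 1. The theorem

We use the model of [1]. A server with $L$ antennas serves $K$ users with $G$ antennas each. In each slot, user $k$ receives
$$y_k=H_kx+z_k ,$$
where $z_k$ is Gaussian noise. The matrices $H_k\in\mathbb C^{G\times L}$ are independent and have i.i.d. $\mathcal{CN}(0,1)$ entries. They may change between slots. The server knows them, and each user knows its precoded channels.

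Each user caches a fraction $t/K$ of the library, where $t$ is an integer with $0\le t<K$. Every file is cut into equal *packets* indexed by the $t$-subsets $P\subseteq[K]$, and packet $P$ is cached by the users in $P$. Write $W_{k,P}$ for packet $P$ of the file requested by user $k$. For delivery, each packet is cut into $q$ equal *subpackets*.

In a *signal-level* scheme, $x$ is a sum of modulated subpackets, each multiplied by a beamforming vector. The scheme is *linearly decodable* if, almost surely (a.s.), every served user obtains each of its subpackets free of interference by subtracting cached terms and applying a linear map. All missing subpackets must be delivered. The *degrees of freedom* (DoF) is the number of new subpackets delivered per slot.

Fix integers $\beta\ge1$ and $t+1\le\Omega\le K$, and put
$$S=\binom{\Omega-1}{t},\qquad d=L-(\Omega-t-1)\beta .$$

**Theorem 1** ([1, Theorem 2 and Corollary 1]). *Suppose that*
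$$\beta\le G\qquad\text{and}\qquad\beta\le dS. \tag{1}$$
*Then there is a linearly decodable signal-level scheme that delivers $\beta$ subpackets to each of $\Omega$ users in every slot, with $q=\beta\binom{K-t-1}{\Omega-t-1}$.*

Condition (1) can be rewritten as
$$\beta\le\min\left(G,\ \frac{L\binom{\Omega-1}{t}}{1+(\Omega-t-1)\binom{\Omega-1}{t}}\right).$$
So the maximum of $\Omega\beta$ over all such pairs is an achievable DoF.

## 2. Previous work and what is new

The placement is due to Maddah-Ali and Niesen [7]. Zero-forcing beams indexed by $(t+1)$-sets of users come from Shariatpanahi, Motahari and Khalaj [8]. For multi-antenna receivers, DoF $Gt+L$ was obtained in [6] under conditions that include $G\mid L$. The bound of Theorem 1 was proposed in [2], and achievability arguments were given in [3] and [1].

The difficulty is to show that the $\beta$ beams sent to one user, which come from several null spaces, are linearly independent. It has been handled in two ways.

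* **By assertion.** The proof in [1] builds the schedule with a greedy algorithm, bounds how often that algorithm repeats a packet index, and double counts the subpackets. For decodability it invokes [1, Theorem 1], which is stated as a *necessary* condition. Independence across null spaces is asserted there on the ground that the spaces do not coincide. That alone is not enough, as three lines in a plane show. The 2026 extension to unequal stream counts [4, Lemma 1] also asserts this step.
* **By polynomial nonvanishing.** Huang, Wan, Cheng, Wang and Caire [5, Theorem 1] show that every "MIMO placement delivery array" gives a decodable scheme. They defer the rank statement to an appendix, and describe their argument as an application of the Schwartz–Zippel lemma. To use this route, one must also encode the schedule as an array and verify the array axioms.

The contribution here is the proof in Section 3. Its new step is the induction in Lemma 2, which settles independence in a few lines. The proof needs no determinant polynomial, array formalism or greedy algorithm. It uses only rank–nullity and the fact that a Gaussian matrix has full rank. It covers every parameter choice of [1], with the same placement, number of slots and subpacketization.

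Section 4 gives further consequences and is not needed for Theorem 1.

## 3. Proof of Theorem 1

### Beams

Consider a slot serving a set $A$ of users. Let user $j\in A$ keep only its first $b_j\le G$ antennas, so that from now on $H_j$ is a $b_j\times L$ matrix. For Theorem 1, every $b_j$ will equal $\beta$.

For $T\subseteq A$, the system
$$H_jw=0\qquad(j\in A\setminus T)$$
has at least $d_T=L-\sum_{j\in A\setminus T}b_j$ linearly independent solutions. When $d_T\geq 1$, compute such solutions $w_{T,1},\dots,w_{T,d_T}$ by Gaussian elimination with a fixed pivoting rule.

We call these vectors *beams* and refer to them by their labels $(T,a)$. The set $T$ is the beam's *audience*, and its members *hear* the beam. By construction:

* a beam that $j$ does not hear is annihilated by $H_j$;
* a beam that $j$ hears is computed without using $H_j$.

For a set $B$ of beams, let $B_j$ be the subset heard by $j$.

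**Lemma 2.** *Fix a set $B$ of beam labels with $|B_j|\le b_j$ for all $j\in A$. Then a.s., for every $j$, the images under $H_j$ of the beams in $B_j$ are linearly independent.*

*Proof.* First observe:

$(*)$ If the beams in $B_j$ are a.s. linearly independent, then so are their images under $H_j$.

Indeed, condition on all channels other than $H_j$. The span of $B_j$ is then fixed. In an orthonormal basis of this span, the restriction of $H_j$ is a $b_j\times|B_j|$ matrix of i.i.d. Gaussians. It is a.s. injective because $|B_j|\le b_j$.

It remains to show that the beams in $B$ are a.s. linearly independent. The hypothesis passes to subsets, so we use induction on $|B|$. If all the beams have the same audience, they are independent by construction.

Otherwise some user $j$ hears some of them but not all. By induction, each of $B_j$ and $B\setminus B_j$ is a.s. independent. Apply $H_j$ to any linear relation among the beams in $B$. The terms from $B\setminus B_j$ vanish, so by $(*)$ the coefficients on $B_j$ are zero. What is left is a relation on $B\setminus B_j$, so its coefficients are zero too. ∎

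### The scheme

Take all $b_j=\beta$ and use audiences of size $t+1$, so that $d_T=d$. Give $S$ slots to each $\Omega$-set $A\subseteq[K]$.

A user $k\in A$ belongs to $S$ audiences in $A$. Arrange the labels of the beams it hears in an $S\times d$ table, with one row for each audience. **Mark any $\beta$ cells**, which is possible by (1). **After each slot, move every mark down one row, cyclically.**

A mark at $(T,a)$ in the table of user $k$ tells the server to send a new subpacket of $W_{k,T\setminus\{k\}}$ along $w_{T,a}$. The server transmits the sum of these $\Omega\beta$ terms.

*Decoding.* Consider the term for user $k$ on the beam $(T,a)$. Any other user in $T$ has cached that subpacket and subtracts it. Any user in $A\setminus T$ does not hear it. So each user in $A$ is left with only its own $\beta$ terms, plus noise. Lemma 2, applied to those $\beta$ beams, shows that the resulting $\beta\times\beta$ matrix is a.s. invertible. The user inverts it. There are finitely many slots, so a.s. this succeeds in all of them.

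*Completeness.* During the $S$ slots of $A$, each mark visits each row exactly once. So for $k\notin P$, each set $A\supseteq P\cup\{k\}$ delivers exactly $\beta$ subpackets of $W_{k,P}$. There are $\binom{K-t-1}{\Omega-t-1}$ such sets, so exactly $q$ subpackets are delivered. This proves Theorem 1. ∎

## 4. Further consequences

### 4.1 XOR multicasting without Baranyai's theorem

In a *bit-level* scheme, a beam with audience $T$ carries the XOR of one subpacket of each $W_{k,T\setminus\{k\}}$, for $k\in T$. Each user must separate the codewords it hears by a linear map, before using its cache.

The second achievability result of [1], its Theorem 4, gives such a scheme with $\beta$ streams per user. Its admissible values of $\beta$ are the multiples of $(t+1)/\gcd(t+1,\Omega)$ that satisfy (1). Equivalently, (1) holds and $t+1$ divides $\Omega\beta$. The proof there uses Baranyai's hypergraph factorization theorem and an extension of it. That result is the equality case of the following.

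**Theorem 3.** *Assume (1), and let $m$ be an integer with $1\le m\le\Omega\beta/(t+1)$. There is a linearly decodable bit-level scheme with $m$ codewords per slot, and hence DoF $m(t+1)$. If $m=\Omega\beta/(t+1)$, each of the $\Omega$ served users receives exactly $\beta$ streams.*

*Proof.* On the user set $[\Omega]$, the number of labels $(T,a)$ with $|T|=t+1$ and $a\in[d]$ is
$$d\binom{\Omega}{t+1}=\frac{dS\,\Omega}{t+1}\ge m .$$
Choose a set $B$ of $m$ labels that minimizes $\sum_j|B_j|^2$.

Suppose that $|B_u|\ge|B_v|+2$. Then $B$ has more labels heard by $u$ but not $v$ than labels heard by $v$ but not $u$. Exchanging $u$ and $v$ is a bijection between the two types of label. So some label of the first type lies in $B$ while its partner does not. Replacing it by its partner changes the sum by $2(|B_v|-|B_u|+1)<0$, a contradiction.

Thus the numbers $|B_j|$ differ by at most one. Their mean is $m(t+1)/\Omega\le\beta$. Hence all are at most $\beta$, and all equal $\beta$ in the equality case.

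Now use one slot for each injection $\pi:[\Omega]\to[K]$. In that slot serve $A=\pi([\Omega])$, with all $b_j=\beta$, and send a new codeword on each beam $(\pi(T),a)$ with $(T,a)\in B$. By Lemma 2, each user separates the codewords it hears. It then removes the other $t$ summands of each codeword using its cache.

By symmetry, every $(t+1)$-subset of $[K]$ occurs as an audience the same number of times. Taking $q$ to be this number delivers every missing subpacket exactly once. ∎

The exchange argument is folklore, and symmetrizing over users is standard in coded caching (see [9]).

Symmetrizing generally costs more subpacketization than the Baranyai schedule of [1]. If that matters, Lemma 2 also proves that schedule decodable. In each of its slots, every user hears $\beta$ codewords and every audience occurs at most $\lceil\beta/S\rceil\le d$ times.

### 4.2 Unequal stream counts

Suppose a slot carries $\theta_T$ codewords for the audience $T$, so that user $k$ hears $\beta_k=\sum_{T\ni k}\theta_T$ codewords. The criterion of [4, Lemma 1] says that the slot is linearly decodable if every $\beta_k\le G$ and
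$$\theta_T+\sum_{j\in A\setminus T}\beta_j\le L\qquad\text{whenever }\theta_T>0 .$$
This is Lemma 2 with $b_j=\beta_j$, since the displayed inequality says that $\theta_T\le d_T$.

### 4.3 Smaller subpacketization

In Theorem 1, $q$ can be divided by $g=\gcd(\beta,S)$. Mark $\beta/g$ cells in the first $S/g$ rows of each table, and repeat this pattern $g$ times down the table. Run only $S/g$ slots for each $A$. Every row then receives exactly $\beta/g$ marks in total, and the rest of the proof is unchanged.

### 4.4 When condition (1) is necessary

Theorem 1 of [1] states that (1) is necessary for a slot that sends each user $k\in A$ exactly $\beta$ subpackets with indices $P\subseteq A\setminus\{k\}$. Its proof assumes that, for the receive combiners $U_j\in\mathbb C^{G\times\beta}$, each stacked matrix $(U_j^{\mathsf H}H_j)_{j\in A\setminus T}$ has full rank.

Under that assumption, necessity is immediate. Decoding requires $\beta\le G$. The $\beta$ independent beams of a user lie in $S$ null spaces, each of dimension $\max(d,0)$, so $\beta\le dS$.

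The assumption cannot be dropped, because channel-dependent combiners can lower the rank, as is also noted in [4]. For example, take $L=G=2$, $t=1$, $K=\Omega=4$ and $\beta=1$. Then $d=0$, so (1) fails. Split the users into two pairs and give each pair one transmit antenna, on which each member is sent the packet cached by its partner. Each user inverts its $2\times2$ channel, reads its pair's antenna and subtracts the cached term. The three possible pairings deliver all missing packets.

## References

[1] M. NaseriTehrani, M. Salehi, A. Tölli, *Cache-Aided MIMO Communications: DoF Analysis and Transmitter Optimization*, arXiv:2407.15743.

[2] M. NaseriTehrani, M. Salehi, A. Tölli, *Multicast Transmission Design with Enhanced DoF for MIMO Coded Caching Systems*, ICASSP 2024; arXiv:2304.13827.

[3] M. NaseriTehrani, M. Salehi, A. Tölli, *Enhanced Achievable DoF Bounds for Cache-Aided MIMO Communication Systems*, ISIT 2024.

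[4] M. NaseriTehrani, M. Salehi, A. Tölli, *Asymmetric Stream Allocation and Linear Decodability in MIMO Coded Caching*, arXiv:2603.06534.

[5] Y. Huang, K. Wan, M. Cheng, J. Wang, G. Caire, *Placement Delivery Array for Cache-Aided MIMO Systems*, arXiv:2601.10422.

[6] M. Salehi, H. B. Mahmoodi, A. Tölli, *A Low-Subpacketization High-Performance MIMO Coded Caching Scheme*, arXiv:2109.10008.

[7] M. A. Maddah-Ali, U. Niesen, *Fundamental Limits of Caching*, IEEE Trans. Inf. Theory 60 (2014).

[8] S. P. Shariatpanahi, S. A. Motahari, B. H. Khalaj, *Multi-Server Coded Caching*, IEEE Trans. Inf. Theory 62 (2016).

[9] C. Tian, *Symmetry, Outer Bounds, and Code Constructions: A Computer-Aided Investigation on the Fundamental Limits of Caching*, arXiv:1611.00024.
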